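\documentclass[12pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Prob}{\mathbb{P}}

\title{Antichain Codes via Random Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gunby, He, Narayanan and Spiro showed that an antichain in $2^{[n]}$ whose members are at pairwise Hamming distance at least $2r+1$ has size $O_r(2^n n^{-r-1/2})$. We give a one-page proof of this theorem by looking at the place where a random maximal chain leaves the down-set generated by the antichain. The proof yields an LYM-type inequality for antichain codes, and with it an explicit bound for all $n\ge 2r$.
\end{abstract}

\maketitle

\section{Introduction}
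This note concerns families in the hypercube that are antichains and error-correcting codes at the same time. Our aim is to show that such families can be bounded by a small modification of Lubell's proof of Sperner's theorem.

An \emph{antichain} is a family $A\subseteq 2^{[n]}$ in which no member contains another. By Sperner's theorem~\cite{sperner}, such a family has at most $\binom{n}{\lfloor n/2\rfloor}=\Theta(2^nn^{-1/2})$ members.

The \emph{distance} between two sets $x$ and $y$ is $|x\,\triangle\,y|$, and a \emph{distance-$d$ code} is a family whose members are at pairwise distance at least $d$. In a distance-$(2r+1)$ code, the balls of radius $r$ around the members are disjoint, so the code has size $O_r(2^nn^{-r})$. BCH codes attain this order of magnitude; see~\cite{ms}.

Gunby, He, Narayanan and Spiro~\cite{ghns} proved that when both conditions are imposed, the two savings $n^{-1/2}$ and $n^{-r}$ multiply. We prove their theorem in the following explicit form. (For $n<2r$, a distance-$(2r+1)$ code has at most one member.)

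\begin{theorem}\label{thm:main}
Let $r\ge1$ and $n\ge 2r$ be integers. Every antichain $A\subseteq 2^{[n]}$ that is a distance-$(2r+1)$ code satisfies
\[
|A|\le 2+2r\binom{\lceil n/2\rceil}{r}^{-1}\binom{n}{\lfloor n/2\rfloor}.
\]
In particular, $|A|=O_r\left(2^nn^{-r-1/2}\right)$.
\end{theorem}

As observed in~\cite{ghns}, the order of magnitude is correct, as one sees by intersecting the middle layer with a random translate of a BCH code. For $r=1$, our bound is $(4+o(1))\binom{n}{\lfloor n/2\rfloor}/n$, and in general the $4$ cannot be replaced by anything less than $3$. Indeed, if $n+1$ is a power of two, then the cosets of the Hamming code partition $2^{[n]}$ into $n+1$ distance-$3$ codes. One of them has at least $(3-o(1))\binom{n}{\lfloor n/2\rfloor}/n$ members in three consecutive central layers. These members form an antichain, since comparable sets in those layers are at distance at most $2$.

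The only earlier proof that we know of is the one in~\cite{ghns}. It pushes $A$ towards the middle layer by taking shadows, and rests on an expansion lemma for shadows across $3r$ layers, which is proved by several rounds of double counting. The lemma is applied inductively along a residue class of layers, and the outer layers are handled by a tail estimate. The proof below needs no expansion lemma, induction or tail estimate. It computes two conditional probabilities and compares them.

We borrow three ideas. The random chain is Lubell's~\cite{lubell}. Classifying chains by where they cross the boundary of a monotone family is the idea behind the Ahlswede--Zhang identity~\cite{az}. Finally, the proof in~\cite{ghns} also works with the down-set generated by $A$, and also plays the sets $r$ steps below a member of $A$ against the sets $r$ steps above it.

Much of the interest in Theorem~\ref{thm:main} lies in its application to the Littlewood--Offord problem~\cite{lo}. For $\mathbf{v}\in\mathbb{R}^n$, write
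\[
\rho(\mathbf{v})=\max_{\alpha\in\mathbb{R}}\Prob[\epsilon_1v_1+\dots+\epsilon_nv_n=\alpha],
\]
where $(\epsilon_1,\dots,\epsilon_n)$ is uniform on $\{0,1\}^n$. Erd\H{o}s~\cite{erdos} deduced from Sperner's theorem that $\rho(\mathbf{v})=O(n^{-1/2})$ if the entries are non-zero, and S\'ark\"ozy and Szemer\'edi~\cite{ss} obtained $O(n^{-3/2})$ if they are distinct. Hal\'asz~\cite{halasz} used Fourier analysis to prove a general inequality, which contains the following statement.

\begin{theorem}\label{thm:halasz}
Suppose that no sum $\pm v_{i_1}\pm\dots\pm v_{i_s}$ with $1\le s\le 2r$ and $i_1<\dots<i_s$ vanishes. Then $\rho(\mathbf{v})=O_r\left(n^{-r-1/2}\right)$.
\end{theorem}

We recall the deduction from~\cite{ghns}, so that this note also contains a complete proof of Theorem~\ref{thm:halasz}.

\begin{proof}[Proof of Theorem~\ref{thm:halasz} from Theorem~\ref{thm:main}]
The entries are non-zero, and negating one of them affects neither the hypothesis nor $\rho(\mathbf{v})$, so we may take them all to be positive. For any $\alpha$, the sets $x\subseteq[n]$ with $\sum_{i\in x}v_i=\alpha$ then form an antichain. Subtracting the equations for two such sets $x\ne y$ leaves a vanishing signed sum with $|x\,\triangle\,y|$ terms, so $|x\,\triangle\,y|\ge 2r+1$. Now apply Theorem~\ref{thm:main} and divide by $2^n$.
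\end{proof}

\section{Proof of the main result}
Lower case letters $a,x,z$ denote subsets of $[n]$, and we put $m(a)=\max\{|a|,n-|a|\}$. A \emph{random chain} $x_0\subseteq x_1\subseteq\dots\subseteq x_n$ is obtained by ordering $[n]$ uniformly at random and letting $x_j$ consist of the first $j$ elements. Thus $x_j$ is a uniformly random $j$-set. As usual, $\binom{r}{s}=0$ for $s>r$.

Lubell's argument runs as follows. A random chain contains at most one member of an antichain $A$, and it contains a given set $a$ with probability $\binom{n}{|a|}^{-1}$, so $\sum_{a\in A}\binom{n}{|a|}^{-1}\le1$. To gain a factor of $n^r$ for a code, one would like to replace each $a$ by the ball of radius $r$ around it. The obstacle is that a chain can meet many of these balls. We therefore count a meeting only if it happens in one of the $2r$ positions nearest to where the chain leaves the down-set generated by $A$. Each ball is still counted often enough, and we obtain the following inequality.

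\begin{lemma}\label{lem:lym}
Let $r\ge 1$, and let $A\subseteq2^{[n]}$ be an antichain and a distance-$(2r+1)$ code with $r\le|a|\le n-r$ for all $a\in A$. Then
\[
\sum_{a\in A}\binom{m(a)}{r}\binom{n}{m(a)-r}^{-1}\le 2r.
\]
\end{lemma}

\begin{proof}
We may assume that $A$ is non-empty. Let $D$ be the family of all subsets of members of $A$. Take a random chain, and let $t$ be the largest index with $x_t\in D$, so that $x_j\in D$ if and only if $j\le t$. Call $a\in A$ \emph{caught} if it is within distance $r$ of some $x_j$ with $t-r<j\le t+r$. No set is within distance $r$ of two members of $A$, so at most $2r$ members are caught. Taking expectations,
\begin{equation}\label{eq:sum}
\sum_{a\in A}\Prob[a\text{ is caught}]\le 2r.
\end{equation}
Fix $a\in A$ and put $k=|a|$. Let $E$ be the event that $x_{k-r}\subseteq a$, and let $F$ be the event that $x_{k+r}\supseteq a$.

\begin{claim}\label{claim}
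If $x_k\notin D$ and $E$ holds, or if $x_k\in D$ and $F$ holds, then $a$ is caught.
\end{claim}

\begin{proof}
In the first case $x_{k-r}\in D$, so $k-r\le t<k$, and we may take $j=k-r$. In the second case $x_{k+r}$ strictly contains $a$, so $x_{k+r}\notin D$ because $A$ is an antichain. Hence $k\le t<k+r$, and we may take $j=k+r$.
\end{proof}

Now condition on $x_k=z$, and let $s=|z\setminus a|=|a\setminus z|$. The event $E$ says that the $s$ elements of $z\setminus a$ are among the last $r$ of the $k$ elements of $z$. The event $F$ says that the $s$ elements of $a\setminus z$ are among the first $r$ of the $n-k$ elements outside $z$. Both $z$ and its complement are ordered uniformly at random, so
\[
\Prob[E\mid x_k=z]=\binom{r}{s}\binom{k}{s}^{-1}
\quad\text{and}\quad
\Prob[F\mid x_k=z]=\binom{r}{s}\binom{n-k}{s}^{-1}.
\]
By Claim~\ref{claim}, whether or not $z$ lies in $D$, the conditional probability that $a$ is caught is at least the smaller of these two numbers. If $k\ge n/2$, then the first is the smaller for every $z$, and averaging over $z$ gives
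\[
\Prob[a\text{ is caught}]\ge\Prob[E]=\binom{k}{r}\binom{n}{k-r}^{-1}.
\]
If $k<n/2$, then the second is the smaller for every $z$, and so
\[
\Prob[a\text{ is caught}]\ge\Prob[F]=\binom{n-k}{r}\binom{n}{k+r}^{-1}.
\]
In either case the lower bound equals $\binom{m(a)}{r}\binom{n}{m(a)-r}^{-1}$, and \eqref{eq:sum} completes the proof.
\end{proof}

It remains to bound each term of the sum from below.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Two sets of size less than $r$ are at distance less than $2r$, as are two sets of size greater than $n-r$. So Lemma~\ref{lem:lym} applies once we delete at most two members of $A$. Since $m(a)\ge\lceil n/2\rceil$, every term of the sum is at least $\binom{\lceil n/2\rceil}{r}\binom{n}{\lfloor n/2\rfloor}^{-1}$, which gives the explicit bound. The asymptotic bound follows from $\binom{\lceil n/2\rceil}{r}\ge\left(\frac{n}{2r}\right)^r$ and $\binom{n}{\lfloor n/2\rfloor}=O(2^nn^{-1/2})$.
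\end{proof}

\begin{thebibliography}{9}

\bibitem{az}
R.~Ahlswede and Z.~Zhang, \emph{An identity in combinatorial extremal theory}, Adv. Math. \textbf{80} (1990), 137--151.

\bibitem{erdos}
P.~Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. \textbf{51} (1945), 898--902.

\bibitem{ghns}
B.~Gunby, X.~He, B.~Narayanan, and S.~Spiro, \emph{Antichain codes}, Bull. Lond. Math. Soc. \textbf{55} (2023); arXiv:2212.08406.

\bibitem{halasz}
G.~Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

\bibitem{lo}
J.~E. Littlewood and A.~C. Offord, \emph{On the number of real roots of a random algebraic equation. III}, Mat. Sbornik N.S. \textbf{12} (1943), 277--286.

\bibitem{lubell}
D.~Lubell, \emph{A short proof of Sperner's lemma}, J. Combin. Theory \textbf{1} (1966), 299.

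\bibitem{ms}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The theory of error-correcting codes}, North-Holland, Amsterdam, 1977.

\bibitem{ss}
A.~S\'ark\"ozy and E.~Szemer\'edi, \emph{\"Uber ein Problem von Erd\H{o}s und Moser}, Acta Arith. \textbf{11} (1965), 205--208.

\bibitem{sperner}
E.~Sperner, \emph{Ein Satz \"uber Untermengen einer endlichen Menge}, Math. Z. \textbf{27} (1928), 544--548.

\end{thebibliography}

\end{document}
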